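\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{normalization}[theorem]{Normalization}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\avg}{avg}

\begin{document}
\begin{frontmatter}

\title{A Necessary and Sufficient Geometric Condition on Lipschitz Domains for Boundary Differentiability of Solutions of Elliptic Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the boundary points of a Lipschitz domain at which the solutions of all uniformly elliptic equations in nondivergence form are differentiable. The condition is that the singular integrals of the boundary graph against a class of doubling measures be bounded from below. It requires neither a Dini modulus nor an exterior tangent plane. A companion result for arbitrary domains contains the geometric conditions of Li--Zhang and of Wu--Lian--Zhang.
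\end{abstract}

\begin{keyword}
Elliptic equations \sep Boundary differentiability \sep Doubling measures \sep Necessary and sufficient condition
\end{keyword}
\end{frontmatter}

\section{Introduction}

We are concerned with the differentiability, at a point $0\in\partial\Omega$, of solutions of
\begin{equation}\label{eq}
\left\{\begin{aligned}
-a^{ij}(x)\,\partial_{ij}u&=f&&\text{in }\Omega;\\
u&=0&&\text{on }\partial\Omega.
\end{aligned}\right.
\end{equation}
Here $\Omega\subset\R^n$ $(n\ge2)$ is a bounded domain, $f$ is bounded, and $\lambda I\le(a^{ij})\le\lambda^{-1}I$ for some $0<\lambda\le1$. We use the equation only through the Pucci operators $\M^+_\lambda(X)=\lambda^{-1}\tr X^+-\lambda\tr X^-$ and $\M^-_\lambda(X)=-\M^+_\lambda(-X)$. Accordingly, we call $u\in C(\bar\Omega\cap B)$ a \emph{solution} if, for some ball $B$ centered at $0$, some $\lambda$ and some $K\ge0$,
\begin{equation}\label{sol}
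\M^+_\lambda(D^2u)\ge-K,\quad \M^-_\lambda(D^2u)\le K\quad\text{in }\Omega\cap B,\qquad u=0\quad\text{on }\partial\Omega\cap B
\end{equation}
in the viscosity sense. This covers \eqref{eq} as well as fully nonlinear equations.

Li and Wang \cite{LW} proved boundary differentiability on convex domains. Li and Zhang \cite{LZ} extended it to $\gamma$-convex domains. These satisfy, uniformly at all boundary points, the \emph{exterior Dini condition}, which at the origin reads
\begin{equation}\label{ext}
\eta\cdot x\ge-\gamma(|x|)\quad\text{for $x\in\Omega$ near $0$},
\end{equation}
with a unit vector $\eta$ and a nondecreasing $\gamma\ge0$ such that $\int_0\gamma(r)r^{-2}dr<\infty$. Pointwise versions were given in \cite{HLW,HLZ}. The most general conditions known to us are those of Wu, Lian and Zhang \cite{WLZ}, who obtain differentiability at $0$ in each of the following cases:
\begin{itemize}
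\item[(W1)] the exterior Dini condition and an interior $C^1$ condition hold at $0$;
\item[(W2)] \eqref{ext} holds with $\gamma(r)=o(r)$, and near $0$ the complement of $\Omega$ contains an open cone with vertex $0$ lying in $\{\eta\cdot x>0\}$.
\end{itemize}
Related growth estimates can be found in \cite{LXZ,TL} and in the survey \cite{AN}.

By a theorem of Safonov \cite[Theorem 1.11]{Sa}, the integral condition on $\gamma$ cannot be relaxed. This is the sense in which \cite{LZ} is optimal. It does not make \eqref{ext} necessary, because a monotone radial function records little about a boundary. For the Laplacian on a Lipschitz domain $\{x_n>\varphi(x')\}$, the relevant quantities are the two integrals $\int\varphi^\pm(y)|y|^{-n}dy$. They determine the normal derivative when at least one of them is finite (Burdzy \cite{Bu}, Carroll \cite{Ca}, Gardiner \cite{Ga}). We show that for the whole class \eqref{sol} there is an exact criterion, with no restriction on $\varphi^\pm$. The measure $|y|^{-n}dy$ has to be replaced by a family of doubling measures.

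Let $\varphi:\R^{n-1}\to\R$ be Lipschitz with $\varphi(0)=0$. Put $D=\{x_n>\varphi(x')\}$, and let $T(y,s)$ denote the open ball in $\R^{n-1}$ with center $y$ and radius $s$.

\begin{definition}[\textbf{Doubling-convexity}]\label{def}
A positive Radon measure $\nu$ on $\R^{n-1}\setminus\{0\}$ is a \emph{test measure} if there are $r_0,K_0>0$ such that
\begin{gather}
K_0^{-1}\le|y|\,\nu\big(T(y,|y|/4)\big)\le K_0,\qquad \nu\big(T(y,2s)\big)\le K_0\,\nu\big(T(y,s)\big),\label{reg}\\
\Big|\int_{r<|z|\le r_0}z\,d\nu(z)\Big|\le K_0\label{mom}
\end{gather}
whenever $0<|y|\le r_0$, $0<s\le|y|/4$ and $0<r<r_0$. Write
\[
I_\nu(r)=\int_{r<|y|\le1}\varphi\,d\nu .
\]
We call $\varphi$ \emph{doubling-convex at $0$} if $\liminf_{r\to0}I_\nu(r)>-\infty$ for every test measure $\nu$.
\end{definition}

\begin{remark}
The model test measure is $|y|^{-n}dy$. Doubling-convexity depends only on $\varphi$ near $0$. It is unaffected by dilations, by multiplying $\varphi$ by a positive constant and, thanks to \eqref{mom}, by adding a linear function. It is a Jensen inequality at the origin, required only up to a bounded error.
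\end{remark}

Our main result is the following.

\begin{theorem}\label{main}
Let $\Omega$ be a bounded Lipschitz domain which coincides with $D$ near $0$. The following are equivalent:
\begin{itemize}
\item[(a)] every solution is differentiable at $0$, that is, $u(x)=\xi\cdot x+o(|x|)$ in $\bar\Omega$ for some $\xi\in\R^n$;
\item[(b)] every solution satisfies $u(x)=O(|x|)$;
\item[(c)] $\varphi$ is doubling-convex at $0$.
\end{itemize}
If (c) fails, then there are uniformly elliptic coefficients $a^{ij}\in C(\Omega)$ and a classical solution $u$ of \eqref{eq} with $f\equiv1$ such that $\limsup_{x\to0}u(x)/|x|=\infty$.
\end{theorem}

The sufficiency holds in a stronger form, without any regularity of $\Omega$.

\begin{theorem}\label{gen}
Let $\Omega$ be any domain with $0\in\partial\Omega$ which is contained in $D$ near $0$. Put $m(r)=|(D\cap B_r)\setminus\Omega|/|B_r|$. Suppose that for every test measure $\nu$ and every $q\ge1$,
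\begin{equation}\label{cond}
\liminf_{r\to0}\Big\{I_\nu(r)+\int_r^1m(t)^q\frac{dt}t\Big\}>-\infty .
\end{equation}
Then every solution satisfies $u(x)=O(|x|)$. Every solution is differentiable at $0$ if, in addition, one of the following holds:
\begin{itemize}
\item[(i)] $\int_0^1m(t)^q\,dt/t=\infty$ for every $q\ge1$;
\item[(ii)] $\liminf_{\partial\Omega\ni x\to0}|B(x,\eps|x|)\setminus\Omega|/|x|^n>0$ for every $\eps>0$.
\end{itemize}
\end{theorem}

\begin{remark}
Theorem \ref{gen} contains the earlier geometric conditions, by Lemma \ref{ex}(1). A $\gamma$-convex domain and a domain with (W1) satisfy \eqref{cond} and (ii). Under (W2) we have $m\ge c>0$, which gives \eqref{cond} and (i).

The rest of Lemma \ref{ex} gives Lipschitz domains which are not covered by these conditions. Approximate supporting planes may change arbitrarily from scale to scale. The boundary may look like a reentrant corner at infinitely many scales. Solutions may also be differentiable when $\Omega$ contains a half ball centered at $0$ and the exterior Dini condition fails.
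\end{remark}

\begin{remark}
Theorem \ref{main} concerns all ellipticity constants at once, and the coefficients in its counterexample need not be continuous up to $\partial\Omega$. We do not claim necessity for one fixed $\lambda$, or for the smaller class $a^{ij}\in C(\bar\Omega)$ considered in \cite{LZ}. For domains that are not Lipschitz we obtain only a sufficient condition, and the counterexample in \cite{HLZ} shows that (i) and (ii) cannot both be dropped. Unlike \cite{WLZ}, we treat only bounded right-hand sides and zero boundary values.
\end{remark}

Section 2 collects the properties of test measures and the examples. In Section 3 we prove Theorem \ref{gen} by building a test measure out of the elliptic measure. Combining the boundary Harnack inequality with the fact that linear functions are solutions is an idea we take from Safonov \cite{Sa}. The almost positivity principle comes from De Silva and Savin \cite{DS}. The measure $\sigma$ used there is an analogue of the L\'evy measure of the Dirichlet-to-Neumann map studied in \cite{GKS}. In Section 4 we prove necessity by means of a monotonicity formula adapted to a given test measure.

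\begin{notation}
\begin{enumerate}
\item $x=(x',x_n)$, $B_r=B(0,r)$, $D_r=D\cap B_r$ and $\Gamma=\partial D$.
\item $h(x)=x_n-\varphi(x')$.
\item $Y=(y,\varphi(y))$ for $y\in\R^{n-1}$, and $\Gamma_r=\{Y:|y|\le r\}$. Measures on $\Gamma$ are identified with measures on $\R^{n-1}$.
\item A measure $\mu$ on $\R^{n-1}$ is \emph{balanced} if $\int y\,d\mu=0$.
\item $a\approx b$ means $cb\le a\le Cb$, where $c,C$ are positive constants.
\end{enumerate}
\end{notation}

\section{Geometric properties of doubling-convex domains}

In this section $r_0=1$, which can be arranged by a dilation. Constants depend on $n$, $K_0$ and an upper bound for $\Lip\varphi$. By \eqref{reg}, for $0<|y|,r\le1$, $s\le|y|/2$ and $0<\eps<1$,
\begin{equation}\label{basic}
\begin{gathered}
\nu(T(y,\eps s))\ge c(\eps)\,\nu(T(y,s)),\qquad \nu(T(y,\eps|y|))\ge c(\eps)/|y|,\\
\nu(\{r/2<|z|\le r\})\approx1/r .
\end{gathered}
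\end{equation}
Note also that any measure comparable to $\nu$ satisfies \eqref{reg}, with another constant.

\begin{lemma}\label{bary}
Let $\nu$ satisfy \eqref{reg}, and let $A=\{r/2<|y|\le r\}$ with $r\le1$. For every $v\in\R^{n-1}$ there is a function $g$ with $0\le g\le C|v|$ and $\int_Ag\,y\,d\nu=v$.
\end{lemma}

\begin{proof}
The function $J(\xi)=\frac1{2r}\int_A((\xi\cdot y)^+)^2d\nu$ is $C^1$, and $J(\xi)\ge c|\xi|^2$ by \eqref{basic}. So $J(\xi)-\xi\cdot v$ has a minimizer $\xi$, and $|\xi|\le C|v|$. Take $g=(\xi\cdot y)^+/r$.
\end{proof}

\begin{lemma}\label{dec}
Let $\nu$ be a test measure. There is $R\ge2$ such that, with $W_i=\{R^{-i-1}<|y|\le R^{-i}\}$, we have $\nu=\sum_{i\ge0}\mu_i$ on $\{0<|y|\le1\}$. Here each $\mu_i$ is positive, balanced and carried by $W_i\cup W_{i+1}$, and $\mu_i\ge\nu/2$ on $W_i$. The numbers $\theta_i=\int\varphi\,d\mu_i$ are bounded, and
\begin{equation}\label{sum}
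I_\nu(r)=\sum_{R^{-i}>r}\theta_i+O(1).
\end{equation}
\end{lemma}

\begin{proof}
Let $R=2^N$ and $F_i=\int_{R^{-i}<|y|\le1}y\,d\nu$. Apply Lemma \ref{bary} with $v=-F_i/N$ on each of the $N$ dyadic annuli in $W_i$. For large $N$ this gives a measure $\rho_i$ on $W_i$ with $0\le\rho_i\le\nu/2$ and $\int y\,d\rho_i=-F_i$; we take $\rho_0=0$. Put $\mu_i=\nu|_{W_i}-\rho_i+\rho_{i+1}$. The last assertions follow from $\int_{W_i}|y|\,d\nu\le C$.
\end{proof}

The next lemma separates two kinds of boundary points. They play the roles of the corner points and the flat points of \cite{LW,LZ}.

\begin{lemma}\label{dich}
Assume \eqref{cond}. Fix a test measure $\nu$, $q\ge1$ and $c_*>0$, and set
\[
S(r)=I_\nu(r)+c_*\int_r^1m(t)^q\frac{dt}t,\qquad \Sigma_k=\sum_{j=0}^k4^{-j}e^{S(4^{-j})-S(4^{-k})}.
\]
Then $\{\Sigma_k\}$ is bounded, and one of the following holds:
\begin{itemize}
\item[(A)] $\Sigma_k\to0$;
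\item[(B)] $\int_0^1m^q\,dt/t<\infty$, and $\varphi(y)=p\cdot y+\psi(y)$ for some $p\in\R^{n-1}$, where $\psi(y)=o(|y|)$ and $\int_{r<|y|\le1}\psi\,d\nu$ has a finite limit as $r\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
1. Let
\[
P_+(r)=\sum_{R^{-i}>r}\theta_i^++\int_r^1m^q\frac{dt}t,\qquad P_-(r)=\sum_{R^{-i}>r}\theta_i^- .
\]
For $t\ge1$ the measure $\nu+(t-1)\sum_{\theta_i<0}\mu_i$ is a test measure, because it is comparable to $\nu$ and the $\mu_i$ are balanced. Hence \eqref{cond} gives
\begin{equation}\label{gain}
tP_-(r)\le P_+(r)+C_t\qquad(0<r\le1).
\end{equation}
Choose $0<\eps\le\min\{1,c_*\}$ so small that $\eps P_+(r)\le\frac12\log\frac1r+C$. For $\rho\le r$, \eqref{sum} gives
\[
S(r)-S(\rho)\le-\eps\big(P_+(\rho)-P_+(r)\big)+P_-(\rho)+C .
\]
Therefore $\Sigma_k\le C\exp\big(P_-(4^{-k})-\eps P_+(4^{-k})\big)$. By \eqref{gain} with $t=2/\eps$, the sequence $\Sigma_k$ is bounded, and (A) holds if $P_+$ is unbounded.

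2. Suppose that $P_+$ is bounded. Then $\int_0^1m^q\,dt/t<\infty$, and $\sum|\theta_i|<\infty$ by \eqref{gain}. Let
\[
\beta_i=\min_p\int_{W_i\cup W_{i+1}}|\varphi-p\cdot y|\,d\nu,
\]
and let $p_i$ be a minimizer. By the Hahn--Banach theorem there is $g_i$, vanishing outside $W_i\cup W_{i+1}$, with $|g_i|\le1$, $\int g_iy\,d\nu=0$ and $\int g_i\varphi\,d\nu=\beta_i$. Then $(1-\frac14\sum g_i)\nu$ is a test measure, and \eqref{cond} for it yields $\sum\beta_i<\infty$.

By \eqref{basic},
\[
|p_i-p_{i+1}|\le C\int_{W_{i+1}}|(p_i-p_{i+1})\cdot y|\,d\nu\le C(\beta_i+\beta_{i+1}).
\]
So $p_i$ converges to some $p$, and $\psi=\varphi-p\cdot y$ satisfies $\int_{W_i}|\psi|\,d\nu\to0$. If $|\psi(y)|\ge\delta|y|$, then $|\psi|\ge\delta|y|/2$ on $T(y,c\delta|y|)$, and the integral of $|\psi|$ over this ball is at least $c(\delta)$. Hence $\psi=o(|y|)$. Finally, $\int\psi\,d\mu_i=\theta_i$, so $\int_{r<|y|\le1}\psi\,d\nu=\sum_{R^{-i}>r}\theta_i+o(1)$. This proves (B).
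\end{proof}

We end the section with some cases in which the condition can be checked.

\begin{lemma}\label{ex}
(1) Let \eqref{ext} hold with $\eta=e_n$ and a nondecreasing $\gamma(r)=o(r)$. Then near $0$ the domain $\Omega$ lies above the graph of a Lipschitz function $\varphi\le0$ with $\varphi(0)=0$ and $I_\nu(r)=o(\log\frac1r)$ for every test measure $\nu$. If $\int_0\gamma r^{-2}dr<\infty$, this $\varphi$ is doubling-convex at $0$.

(2) Let $\delta(r)=r^{-1}\inf_p\sup_{|y|\le r}(p\cdot y-\varphi(y))$. If $\int_0^1\delta(r)\,dr/r<\infty$, then $\varphi$ is doubling-convex at $0$.

(3) If $\varphi(y)\ge c|y|$ on $\{2^{-k-1}<|y|\le2^{-k}\}$ for a set of positive integers $k$ of density one, then $\varphi$ is doubling-convex at $0$.

(4) Let $y_k=2^{-k}e_1$, $0<\eps_k\le1/8$ and $\varphi(y)=-\sum_{k\ge1}(\eps_k2^{-k}-|y-y_k|)^+$. Then $\varphi$ is doubling-convex at $0$ if and only if $\sum\eps_k^{1+\alpha}<\infty$ for every $\alpha>0$.
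\end{lemma}

\begin{proof}
(1) Near $0$ we have $x_n\ge-\gamma(2|x'|)$ in $\Omega$. For small $|y|$ take $\varphi(y)=-\Psi(|y|)$, where $\Psi(t)=2\int_0^{4t}\gamma(s)\,ds/s\ge\gamma(2t)$. Then $\Psi'(t)\to0$ as $t\to0$, and $|I_\nu(r)|\le C+C\int_r^c\Psi(t)t^{-2}dt$. By Fubini's theorem, $\int_0\Psi t^{-2}dt$ is finite if $\int_0\gamma r^{-2}dr$ is.

(2) Since $\mu_i$ is balanced, $\theta_i\ge-C\delta(R^{-i})$. Since $r\delta(r)$ is nondecreasing, $\sum\delta(R^{-i})<\infty$. Now use \eqref{sum}.

(3) For large $k$, each of these annuli contributes at least a positive constant to $I_\nu$. Each of the others contributes at least $-C$.

(4) The shell $T(y,2s)\setminus T(y,s)$ contains a ball of measure comparable to $\nu(T(y,s))$. Hence $\nu(T(y_k,\eps_k2^{-k}))\le C\eps_k^\alpha2^k$ for some $\alpha=\alpha(\nu)>0$, and $I_\nu\ge-C\sum\eps_k^{1+\alpha}$. Conversely, for $0<\alpha<1$,
\[
d\nu=|y|^{-n}\Big(\min_k|y\pm y_k|/|y|\Big)^{\alpha-n+1}dy
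\]
is an even test measure, and $-\int\varphi\,d\nu\approx\sum\eps_k^{1+\alpha}$.
\end{proof}

In (4) the exterior Dini condition forces $\sum\eps_k<\infty$, and (W2) never holds. For $\eps_k=k^{-\beta}/8$, Theorem \ref{main} shows that all solutions are differentiable at $0$ exactly when $\beta\ge1$. The earlier results require $\beta>1$.

\section{Differentiability at the boundary}

In this section we prove Theorem \ref{gen}.

\begin{normalization}
The class of all solutions is invariant under invertible linear maps, at the cost of changing $\lambda$. The map $x\mapsto(x',\eps x_n)$ with $\eps\le1$ replaces $\varphi$ by $\eps\varphi$ and $m$ by a function at least $\eps m$. Positive multiples of test measures are test measures, so this map preserves \eqref{cond}. It also preserves (i) and (ii). We may therefore assume that
\[
\Lip\varphi\le1/100,\qquad \Omega\cap B_8\subset D,
\]
and that \eqref{sol} holds with $B=B_8$, after a dilation. We fix $\lambda$ and write $\M^\pm=\M^\pm_\lambda$.
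\end{normalization}

Below, $L=a^{ij}\partial_{ij}$ has smooth coefficients in the open set considered and ellipticity constant $\lambda$. We use the standard theory in \cite{CC} and \cite[Chapter 9]{GT}: the Harnack and weak Harnack inequalities, the interior and boundary H\"older estimates, the Evans--Krylov estimate for $\M^\pm$, and the solvability of the Dirichlet problem for $L$ and $\M^\pm$ in bounded Lipschitz domains. We also use three further facts.

\emph{Boundary Harnack inequality} (\cite{Ba,FGMS,DS}). Let $Y\in\Gamma$. Let $v_1,v_2>0$ solve $Lv=0$ in $D\cap B(Y,r)$, vanish continuously on $\Gamma\cap B(Y,r)$, and equal $1$ at $Y+re_n/2$. For $t<1$ we have $v_1\le C$ and $v_1/v_2\approx1$ in $D\cap B(Y,tr)$. The oscillation of $v_1/v_2$ in $D\cap B(Y,s)$ is at most $C(s/r)^\alpha$ for $s\le tr$. The constants $C$ and $\alpha>0$ depend only on $n,\lambda,t$.

\emph{Krylov's estimate} (see \cite[Section 2.2]{WLZ}). Let $v$ satisfy $\M^-(D^2v)\le0\le\M^+(D^2v)$ in $B_\rho\cap\{x_n>0\}$ and vanish on the flat part of the boundary. Then $|v-ax_n|\le C(|x|/\rho)^{1+\alpha}\sup|v|$ for some number $a$.

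\emph{Linearization.} If $z\in C^2(G)$ and $\zeta>0$ is continuous in an open set $G$, there is $L$ with
\begin{equation}\label{lin}
\M^+(D^2z)-\zeta<Lz\le\M^+(D^2z)\quad\text{in }G .
\end{equation}
Indeed, a constant matrix works near each point, and these matrices can be glued by a partition of unity. The analogous statement holds for $\M^-$.

We begin with an almost positivity lemma in the spirit of \cite{DS}, and with the construction of a barrier. Let $O_r$ be the closed ball with center $3re_n/4$ and radius $r/8$.

\begin{lemma}\label{ap}
There is $\delta_0>0$ with the following property. Suppose that $w\in C(\overline{D_r})$, $\M^-(D^2w)\le0$ and $w\ge-\delta_0$ in $D_r$, $w\ge0$ on $\Gamma\cap\overline{B_r}$, and $w\ge1$ on $O_r$. Then $w\ge0$ in $D_{r/2}$.
\end{lemma}

\begin{proof}
Let $z$ solve $\M^-(D^2z)=0$ in $D_r\setminus O_r$, with $z=1$ on $\partial O_r$ and $z=-w^-$ on $\partial D_r$. Then $z\le w$. By linearization and the maximum principle, $z$ is a uniform limit of solutions of linear equations $Lv=0$ with the same boundary values. Each of these has the form $v_1-v_2$, where $v_1$ has boundary values $1$ on $\partial O_r$ and $0$ on $\partial D_r$, and $0\le v_2\le\delta_0$. Both vanish on $\Gamma$, and $v_1(5re_n/16)\ge c$. The boundary Harnack inequality in $D_{5r/8}$ gives $v_2\le C\delta_0v_1$ in $D_{r/2}$. Take $\delta_0=1/C$.
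\end{proof}

Let $G=D_8$, and let $U>0$ solve $\M^+(D^2U)=0$ in $G$ with $U=h$ on $\partial G$.

\begin{lemma}\label{barrier}
There is an operator $L$ in $G$ such that the solution $u_0$ of $Lu_0=0$ in $G$, $u_0=h$ on $\partial G$, satisfies $u_0\le U\le2u_0$. Moreover, $U/u_0$ has a limit at $0$.
\end{lemma}

\begin{proof}
Let $\{\chi_j\}_{j\ge1}$ be a locally finite smooth partition of unity in $G$ with compact supports, and let $\eps_j\downarrow0$. By \eqref{lin} we can choose $L$ so that $g=-LU$ satisfies $0\le g\le\eps_j$ on $\supp\chi_j$. Let $Lw_j=-\chi_jg$ in $G$ and $w_j=0$ on $\partial G$. Then $0\le w_j\le C\eps_j$, $U=u_0+\sum w_j$ and $U-u_0\le C\eps_1$.

If $\eps_1$ is small, then $u_0(e_n)\ge U(e_n)/2$. The Harnack inequality then gives $u_0\ge c_j>0$ on $\supp\chi_j$, with $c_j$ independent of $L$. By the maximum principle, $w_j\le C\eps_jc_j^{-1}u_0$ in $G$. So we can choose the $\eps_j$ in advance such that $w_j\le2^{-j}u_0$. Each $w_j/u_0$ has a limit at $0$ by the boundary Harnack inequality, and the lemma follows.
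\end{proof}

We fix this $L$ and put
\[
b(r)=r/u_0(re_n).
\]
By the Harnack inequality, $b(r)\approx b(2r)$ for $r\le2$. Also $U\le Cr/b(r)$ in $D_r$, and $U\ge cr/b(r)$ on $O_r$.

\subsection{The growth of the barrier}

\begin{lemma}[\textbf{Key lemma}]\label{key}
There is a test measure $\nu$, with $r_0=1$, such that
\begin{equation}\label{keyineq}
\log b(\rho)-\log b(r)\ge I_\nu(\rho)-I_\nu(r)-C\qquad(0<\rho\le r\le1).
\end{equation}
If $\varphi=p\cdot y+\psi$ with $\psi=o(|y|)$, then $\log b(r)-\int_{r<|y|\le1}\psi\,d\nu$ has a finite limit as $r\to0$.
\end{lemma}

\begin{proof}
1. \emph{A measure on the boundary.} Let $v$ be a bounded solution of $Lv=0$ in $D_r$ which vanishes on $\Gamma\cap B_r$. We apply the boundary Harnack inequality to the solutions in $D_{3r/4}$ with boundary values $v^\pm$. It shows that $\Lambda(v)=\lim_{x\to0}v/u_0$ exists, and that for $x\in D_{r/2}$
\begin{equation}\label{Lam}
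|\Lambda(v)|\le C\,\frac{b(r)}r\sup|v|,\qquad
\Big|\frac{v(x)}{u_0(x)}-\Lambda(v)\Big|\le C\Big(\frac{|x|}r\Big)^\alpha\frac{b(r)}r\sup|v| .
\end{equation}
If $v\ge0$, then $\Lambda(v)\approx b(r)v(re_n/2)/r$.

Let $\omega^x$ be the $L$-harmonic measure of $G$. For Borel sets $E\subset\partial G$ at positive distance from $0$, put $\sigma(E)=\Lambda(x\mapsto\omega^x(E))$. By the preceding estimates, $\sigma$ is a Radon measure on $\partial G\setminus\{0\}$.

Let $0<|y|\le1$, and let $\Delta_s$ be the part of $\Gamma$ over $T(y,s)$. The boundary H\"older estimate and the Harnack inequality give $\omega^{Y+se_n}(\Delta_s)\ge c$. For $|y|/100\le s\le|y|/2$ it follows that $\omega^{|y|e_n/4}(\Delta_s)\approx1$, so $\sigma(\Delta_s)\approx b(|y|)/|y|$. For $s<|y|/100$, the Harnack and boundary Harnack inequalities give $\omega^x(\Delta_{2s})\le C\omega^x(\Delta_s)$ on $D\cap\partial B(Y,4s)$. By the maximum principle this holds in $G\setminus B(Y,4s)$, and hence $\sigma(\Delta_{2s})\le C\sigma(\Delta_s)$. Consequently
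\[
d\nu_0=d\sigma/b(|y|)\quad\text{on }\{0<|y|\le2\}
\]
satisfies \eqref{reg}.

2. \emph{Moments.} For $r\le1$ let $F(r)=\int_{\partial G\setminus\Gamma_r}x\,d\sigma\in\R^n$. Then
\begin{equation}\label{incr}
F(\rho)-F(r)=\int_{\rho<|y|\le r}(y,\varphi(y))\,d\sigma\qquad(\rho<r).
\end{equation}
Every linear function $\ell$ solves $L\ell=0$. Therefore
\begin{equation}\label{v}
\ell(F(r))=\Lambda(v),\qquad v(x)=\int_{\partial G\setminus\Gamma_r}\ell\,d\omega^x=\ell(x)-\int_{\Gamma_r}\ell\,d\omega^x ,
\end{equation}
and \eqref{Lam} gives $|F(r)|\le C_0b(r)$.

\emph{Claim.} There is $c_0>0$ such that the following holds for all large $R$ and all small $\delta$. If $r\le1/R$ and
\begin{equation}\label{good}
\varphi(y)\ge p\cdot y-\delta r\quad\text{for }|y|\le Rr ,
\end{equation}
then $\ell(x)=x_n-p\cdot x'$ satisfies $\ell(F(r))\ge c_0b(r)$.

Indeed, \eqref{good} forces $|p|\le1/50$. So $|\ell(Y)|\le|y|/20$, and $v(re_n/2)\ge r/3$. To bound $v$ from below, let $M(t)=\sup_{x\in G\setminus B_t}\omega^x(\Gamma_{2r})$ for $3r\le t\le2$. The boundary H\"older estimate, the Harnack inequality for $M(t)-\omega^x(\Gamma_{2r})$ and the maximum principle give $M(2t)\le(1-c)M(t)$ for $t\le1$. Hence $M(Rr)\le CR^{-\alpha'}$ for some $\alpha'>0$.

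Take a continuous $\chi$ on $\partial G$ with $1_{\Gamma_r}\le\chi\le1_{\Gamma_{2r}}$. Then $v\ge\ell-\int\chi\ell^+d\omega^x$. On $\partial D_{Rr}$ the right-hand side is at least $-\eps r$, where $\eps=\delta+CR^{-\alpha'}$. So $v\ge-\eps r$ in $D_{Rr}$. Splitting $v$ as in Step 1, we get $\Lambda(v)\ge(c-C\eps)b(r)$, which proves the claim.

3. \emph{Good scales.} Let $R=2^N$, $r_i=R^{-i}$, $W_i=\{r_{i+1}<|y|\le r_i\}$, $b_i=b(r_i)$ and $F_i=F(r_i)=(F_i',F_{i,n})$. Call $i\ge2$ \emph{good} if \eqref{good} holds with $r=r_i$ for some $p=p_i$, and \emph{bad} otherwise. Let $i$ be good and $\ell_i(x)=x_n-p_i\cdot x'$. For $r_{i+1}\le r\le r_i$, the claim and \eqref{incr} give
\[
\ell_i(F(r))\ge c_0b_i-\delta r_i\sigma(W_i)\ge(c_0-C_R\delta)b_i\ge c_0b_i/2,
\]
provided that $\delta$ is small in terms of $R$. Thus $b(r)\ge c_1b_i$ for these $r$, with $c_1$ independent of $R$.

Apply Lemma \ref{bary} to $\nu_0$ with the vector $-F_i'/N$ on each dyadic annulus in $W_i$. We obtain a measure $\rho_i$ on $W_i$ with
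\[
\int y\,d\rho_i=-F_i',\qquad 0\le\rho_i\le\frac{CC_0}{Nc_1}\,\sigma .
\]
Fix $N$ so large that $\rho_i\le\sigma/2$, and then fix $\delta$. From now on constants may depend on both. Put
\begin{equation}\label{bt}
\tilde b_i=F_{i,n}+\int\varphi\,d\rho_i=\ell_i(F_i)+\int(\varphi-p_i\cdot y)\,d\rho_i .
\end{equation}
As above, $c_0b_i/2\le\tilde b_i\le Cb_i$. For bad $i$ we put $\tilde b_i=b_i$.

4. \emph{Bad scales.} Let $j$ be bad. Put $A=\{\delta r_j/4<|y|\le2r_{j-1}\}$ and
\[
J(p)=\int_A\big((p\cdot y-\varphi)^+\big)^2|y|^{-1}d\nu_0 .
\]
We claim that $J(p)\ge c(1+|p|^2)$. If $|p|\ge1$, then $p\cdot y-\varphi\ge|p|r_j/2$ on $T(r_jp/|p|,r_j/4)$. If $|p|\le1$, the function $p\cdot y-\varphi$ is $2$-Lipschitz, vanishes at $0$, and exceeds $\delta r_j$ at some $y$ with $|y|\le r_{j-1}$. It then exceeds $\delta r_j/2$ on $T(y,\delta r_j/8)\subset A$. In both cases \eqref{basic} gives the claim.

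Since $J(0)\le C$, the function $J$ has a minimizer $p$ with $|p|\le C$. Then $g_j=1_A\,(p\cdot y-\varphi)^+/|y|$ satisfies
\begin{equation}\label{bad}
0\le g_j\le C,\qquad\int g_jy\,d\nu_0=0,\qquad\int g_j\varphi\,d\nu_0=-J(p)\le-c .
\end{equation}

5. \emph{The test measure.} For each $i\ge2$ we construct a balanced measure $\mu_i$, carried by $\{cr_i\le|y|\le Cr_i\}$, such that
\begin{equation}\label{mu}
c\,\nu_0|_{W_i}\le\mu_i\le C\nu_0,\qquad\int\varphi\,d\mu_i\le\log\tilde b_{i+1}-\log\tilde b_i .
\end{equation}
If $i$ and $i+1$ are good, the measure $\sigma|_{W_i}-\rho_i+\rho_{i+1}$ is balanced by \eqref{incr}. The integral of $\varphi$ against it equals $\tilde b_{i+1}-\tilde b_i$. Let $\mu_i$ be this measure multiplied by $(\log\tilde b_{i+1}-\log\tilde b_i)/(\tilde b_{i+1}-\tilde b_i)\approx1/b_i$, or by $1/\tilde b_i$ if $\tilde b_{i+1}=\tilde b_i$. Then the last inequality in \eqref{mu} is an equality.

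Otherwise some $j\in\{i,i+1\}$ is bad. Lemma \ref{bary} gives $0\le g\le C$ such that $(1+g)\nu_0|_{W_i}$ is balanced. Let $\mu_i=(1+g)\nu_0|_{W_i}+tg_j\nu_0$. Since $\tilde b_{i+1}\approx\tilde b_i$, \eqref{bad} gives \eqref{mu} for a large $t$ independent of $i$.

Now put $\nu=\nu_0|_{\{|y|>r_2\}}+\sum_{i\ge2}\mu_i$. It is comparable to $\nu_0$. It satisfies \eqref{mom} because the $\mu_i$ are balanced and only boundedly many of them are cut by a given sphere. Summing \eqref{mu} gives \eqref{keyineq}.

6. \emph{The differentiable case.} Let $\varphi=p\cdot y+\psi$ with $\psi=o(|y|)$, and let $\ell(x)=x_n-p\cdot x'$. Then \eqref{good} holds for all small $r$. So $\ell(F(r))\approx b(r)$, and all large $i$ are good. In \eqref{v} we have $v=\ell+o(r)$. For fixed $\tau<1/2$, \eqref{Lam} at $x=\tau re_n$ gives
\[
\big|(1+o(1))\,b(\tau r)-\ell(F(r))\big|\le C\tau^\alpha b(r)\qquad(r\to0).
\]
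By \eqref{incr}, $\ell(F(\tau r))=\ell(F(r))+o(b(r))$. Since $\tau$ is arbitrary, we conclude that $b(r)/\ell(F(r))\to1$.

The second equality in \eqref{bt} holds with $p$ in place of $p_i$. Together with \eqref{incr}, this gives $\log b(r)=\log\tilde b_i+o(1)$ for $r_{i+1}\le r\le r_i$. For large $j$ we have $\int\psi\,d\mu_j=\log\tilde b_{j+1}-\log\tilde b_j$, while $\int|\psi|\,d\mu_j\to0$. Summing over $j$ proves the last assertion.
\end{proof}

\subsection{Differentiability at points of type (A)}

\begin{lemma}[\textbf{Iteration}]\label{iter}
There are $q\ge1$ and $c_*>0$, depending only on $n$ and $\lambda$, with the following property. Let $r\le1$ and $s_k=4^{-k}r$. Let $z\ge0$ be continuous in $\overline{D_r}$, vanish outside $\Omega$, and satisfy $\M^+(D^2z)\ge-K$ in $D_r$. Then
\[
\frac1{s_k}\sup_{D_{s_k}}z\le C\sum_{j=0}^k\kappa_j\,\frac{b(s_j)}{b(s_k)}\exp\Big(-c_*\int_{s_k}^{s_j}m^q\frac{dt}t\Big),
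\]
where $\kappa_0=r^{-1}\sup_{D_r}z+Kr$ and $\kappa_j=Ks_j$ for $j\ge1$.
\end{lemma}

\begin{proof}
Suppose that $z\le MU+\beta$ in $D_s$, with $M,\beta\ge0$ and $s\le r$. Put $\tilde z=z-K(s^2-|x|^2)/(2n\lambda)$. Then $\M^+(D^2\tilde z)\ge0$, and $\tilde z\le0$ outside $\Omega$. For every $t\ge0$ we have $\M^-(D^2(tU-\tilde z))\le0$.

Let $M'=M+C\beta b(s)/s$ with $C$ large. The function $w=M'U-\tilde z$ is at least $-\beta$ in $D_s$ and at least $\beta/\delta_0$ on $O_s$. By Lemma \ref{ap}, $w\ge0$ in $D_{s/2}$.

Write $\bar m=m(s/4)$ and suppose that $\bar m>0$. At least half of the set $D_{s/4}\setminus\Omega$, in measure, lies in $\{h\ge c\bar ms\}$. There $w\ge M'U\ge c\bar m^CM's/b(s)$, by a Harnack chain of length $O(\log(2/\bar m))$. This part of the set fills a fraction at least $c\bar m$ of some ball of radius $c'\bar ms$ centered in it. Apply the weak Harnack inequality in that ball, and then along a chain of $O(\log(2/\bar m))$ balls in $D_{s/2}$. We get
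\[
w\ge c\bar m^qM's/b(s)\quad\text{on }O_{s/2}.
\]
For a small $c_2>0$, Lemma \ref{ap} now applies in $D_{s/2}$ to a positive multiple of $w-c_2\bar m^qM'U$. Hence
\[
z\le(1-c_2\bar m^q)\big(M+C\beta b(s)/s\big)U+CKs^2\quad\text{in }D_{s/4}.
\]
This is also true if $\bar m=0$. Start from $s=r$, $M=0$, $\beta=\sup_{D_r}z$, and iterate. The lemma follows from $\sup_{D_s}U\le Cs/b(s)$ and from $m(t)\le4^nm(s_i)$ for $s_{i+1}\le t\le s_i$.
\end{proof}

Let $u$ be a solution. The function $|u|$, extended by zero outside $\Omega$, satisfies the hypotheses of Lemma \ref{iter} with $r=1$. Take $\nu$ from Lemma \ref{key}, and $q,c_*$ from Lemma \ref{iter}. By \eqref{keyineq},
\[
4^k\sup_{\Omega\cap B_{4^{-k}}}|u|\le C\,\Sigma_k ,
\]
with $\Sigma_k$ as in Lemma \ref{dich}. That lemma shows that $u(x)=O(|x|)$. In case (A) we obtain $u(x)=o(|x|)$, so $u$ is differentiable at $0$. Hypothesis (i) of Theorem \ref{gen} excludes case (B). It remains to treat case (B) under hypothesis (ii).

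\subsection{Differentiability at points of type (B)}

\begin{proof}[Completion of the proof of Theorem \ref{gen}]
1. Let $\ell(x)=x_n-p\cdot x'$, with $p$ as in (B). Then $\ell\ge-o(|x|)$ in $D$. Since $m(t)\ge2^{-n}m(r)$ for $r\le t\le2r$, the finiteness of $\int_0^1m^q\,dt/t$ implies $m(r)\to0$.

Fix $\eps>0$. If $x$ is small and $\ell(x)>\eps|x|$, then $B(x,\eps|x|/4)\subset D$. By (ii) and $m\to0$, such a point is not on $\partial\Omega$. So for small $r$ the connected set $\{\ell>\eps|x|\}\cap B_r$ lies in $\Omega$ or in its complement. The second alternative contradicts $m\to0$. Thus $\Omega/r$, like $D/r$, converges to the half space $\{\ell>0\}$ as $r\to0$: compact subsets of $\{\ell>0\}$ are eventually inside, and compact subsets of $\{\ell<0\}$ are eventually outside.

2. Let $v$ be a solution in $\Omega$ with $v=O(|x|)$. We claim that
\begin{equation}\label{blow}
\sup_{x\in\Omega\cap B_r}\Big|v(x)-\frac{v(re_n)}r\,\ell(x)\Big|=o(r).
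\end{equation}
Extend $v$ by zero and put $v_r(x)=v(rx)/r$. On each bounded set, $|v_r|$ is a bounded subsolution which vanishes in $\{\ell\le-o(1)\}$. An exterior ball barrier gives $|v_r|\le C(\ell^++o(1))$ there. Combined with the interior H\"older estimate, this shows that every sequence $r\to0$ has a subsequence along which $v_r$ converges locally uniformly in $\R^n$.

The limit is $O(|x|)$, vanishes in $\{\ell\le0\}$, and satisfies the inequalities in \eqref{sol} with $K=0$ in $\{\ell>0\}$. By Krylov's estimate with $\rho\to\infty$, it is a multiple of $\ell^+$. This proves \eqref{blow}. The same argument applies with $D$ in place of $\Omega$.

By (B) and Lemma \ref{key}, $b(r)$ has a finite positive limit. By Lemma \ref{barrier} and \eqref{blow}, $U=a\ell+o(|x|)$ in $D$ for some $a>0$.

3. In view of \eqref{blow}, we only have to show that the bounded continuous function $u(re_n)/r$ has a limit. Suppose that it does not. Replacing $u$ by $-u$ if necessary, we find $\beta>0$ strictly between its lower and upper limits. There are then $t_j\to0$ with $u(t_je_n)=\beta t_j$.

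Let $z=(u-\beta U/a)^+$ in $\Omega$, extended by zero. It satisfies the hypotheses of Lemma \ref{iter}, and $\sup_{D_{t_j}}z=o(t_j)$ by Step 2. Since $b\approx1$, that lemma gives $z(x)\le\eps_j|x|$ in $D_{t_j}$, where $\eps_j\to0$. Therefore $\limsup_{r\to0}u(re_n)/r\le\beta$, a contradiction.
\end{proof}

\section{Necessity of the condition}

When $\lambda$ is small, a solution of $\M^+_\lambda(D^2V)=0$ is almost concave. So its tangent planes lie above it in an averaged sense. We evaluate these planes at boundary points and integrate against a test measure. The doubling property ensures that the segments involved pass through each point in enough directions.

\begin{lemma}\label{mono}
Let $\nu$ be a test measure with $r_0=1$. There are $\eps,\lambda\in(0,1/100)$, depending only on $n$ and $\nu$, with the following property. Let $\Lip\varphi\le\eps$ and $0<r_1\le1$. Suppose that $V\in C^2(D_{4r_1})\cap C(\overline{D_{4r_1}})$ vanishes on $\Gamma$ and satisfies
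\[
\M^+_\lambda(D^2V)=0,\qquad 0<V(x)\le\mathrm{const}\cdot|x|\qquad\text{in }D_{4r_1}.
\]
Then $I_\nu$ is bounded from below.
\end{lemma}

\begin{proof}
In this proof $c,C,C_1$ depend only on $n$ and $\nu$. The constants $c_V,C_V$ may also depend on $\lambda$, $r_1$ and $V$.

1. \emph{Preliminaries.} Let $Q=\tr(D^2V)^-$. The equation says that
\begin{equation}\label{Q}
\tr(D^2V)^+=\lambda^2Q .
\end{equation}
The boundary H\"older estimate and the Evans--Krylov estimate give, for some $\alpha=\alpha(n,\lambda)\in(0,1)$,
\begin{equation}\label{EK}
h|\nabla V|+h^2|D^2V|\le C_V|x|^{1-\alpha}h^\alpha\quad\text{in }D_{2r_1}.
\end{equation}

Take $R,W_i,\mu_i,\theta_i$ from Lemma \ref{dec}, and let $H=10^4$. For $r\le r_1$ let $i$ be such that $HR^{-i}<r\le HR^{-i+1}$, and put
\[
\pi_r=r\mu_i,\qquad\theta(r)=\theta_i,\qquad\kappa(r)=\pi_r(\R^{n-1}).
\]
After multiplying $\nu$ by a constant, we have $\kappa\le1/2$. The measure $\pi_r$ is balanced and is carried by $\{r/(HR^3)<|y|\le r/H\}$. Moreover, $\int\varphi\,d\pi_r=r\theta(r)$ and $|\theta|\le\eps$.

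2. \emph{An identity.} Let $\mathcal B_r=B(re_n,r/4)$, and let $\avg_Z$ denote the mean over $Z\in\mathcal B_r$. Put
\[
\bar V(r)=\avg_ZV(Z),\qquad\ell_r(x)=\avg_Z\big[V(Z)+\nabla V(Z)\cdot(x-Z)\big].
\]
Let $X\in\mathcal B_r$, or let $X\in\Gamma$ with $|X|\le r/100$. Taylor's formula, which is justified by \eqref{EK}, gives
\begin{equation}\label{tay}
\ell_r(X)-V(X)=-\avg_Z\int_0^1t\,(Z-X)^TD^2V\big(X+t(Z-X)\big)(Z-X)\,dt .
\end{equation}
Define three averages of this quantity:
\[
E=\int\ell_r(Y)\,d\pi_r(y),\qquad E_0=\ell_r(0),\qquad E_1=\avg_X\big[\ell_r(X)-V(X)\big].
\]
Then $E_0=\bar V-r\bar V'$ and $E_1=\ell_r(re_n)-\bar V$. Since $\ell_r$ is affine and $\pi_r$ is balanced, $E=(\kappa-\theta)\ell_r(0)+\theta\ell_r(re_n)$. Hence
\[
\bar V-r\bar V'+\theta\bar V=\mathcal E:=E+(1-\kappa+\theta)E_0-\theta E_1,\qquad 0\le1-\kappa+\theta\le2 .
\]
Let $r_2<r_1$ be a small number, to be chosen later. Put
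\[
a(r)=\frac{\bar V(r)}r,\qquad w(r)=\min\Big\{1,\Big(\frac{r_2}r\Big)^{2n}\Big\}\exp\int_r^{r_1}\theta(s)\frac{ds}s .
\]
Then $-r(wa)'=w\mathcal E/r+2n\,wa\,1_{\{r>r_2\}}$. So for $\rho<r_2$,
\begin{equation}\label{id}
w(\rho)a(\rho)=w(r_1)a(r_1)+2n\int_{r_2}^{r_1}wa\,\frac{dr}r+\int_\rho^{r_1}w\,\mathcal E\,\frac{dr}{r^2}.
\end{equation}
Note that $w(r)\approx w(s)$ when $r\approx s$, and that $\int_s^{r_1}w\,r^{-2}dr\le2w(s)/s$.

By \eqref{tay}, the last integral in \eqref{id} is an integral of $D^2V$ over points $x\in D$. We split it into the contributions of the three regions
\[
|x|<\rho,\qquad\rho\le|x|\le r_1/C_1,\qquad|x|>r_1/C_1,
\]
where $C_1$ is large and $r_2<r_1/C_1$.

3. \emph{The middle region.} Let $Y\in\Gamma$ with $|Y|\le r/100$. The substitution $x=Y+t(Z-Y)$ turns \eqref{tay} into
\begin{gather*}
\ell_r(Y)=-\int k_r(x,Y)\,(x-Y)^TD^2V(x)(x-Y)\,dx,\\
k_r(x,Y)=\frac1{|\mathcal B_r|}\int_0^1t^{-n-1}\,1_{\mathcal B_r}\Big(Y+\frac{x-Y}t\Big)dt .
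\end{gather*}
Only values $t\approx|x-Y|/r$ contribute, so $k_r\le C|x-Y|^{-n}$. Also $k_r=0$ unless $|x|\le2r$ and $\frac12|x-Y|\le h(x)\le2|x-Y|$. In the other direction,
\begin{equation}\label{klow}
k_r(x,Y)\ge c|x-Y|^{-n}\quad\text{if }|x|\le\frac r{50}\text{ and }|x'-y|\le\frac{x_n-\varphi(y)}{10},
\end{equation}
because every $t$ with $0.95\le|x-Y|/(tr)\le1.05$ then contributes.

The terms $E$ and $E_0$ together contribute $-\int\tr(\mathcal N D^2V)\,dx$, where $\mathcal N$ is the nonnegative matrix
\[
\mathcal N(x)=\int_\rho^{r_1}\Big[\int k_r(x,Y)(x-Y)\otimes(x-Y)\,d\pi_r(y)+(1-\kappa+\theta)k_r(x,0)\,x\otimes x\Big]\frac{w\,dr}{r^2}.
\]
Fix $x$ in the middle region and write $h=h(x)$. Let $e=x'/|x'|$, or any unit vector if $x'=0$. Put
\[
y_0=x'+\frac h{40}\,e,\qquad\Delta=T(y_0,h/160),\qquad\Phi(x)=w(|x|)\,h^{2-n}\,\nu(\Delta).
\]
For $y\in\Delta$ we have $|y-x'|\le h/32$ and $|x|/54\le|y|\le2|x|$. By \eqref{basic},
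\begin{equation}\label{nt}
\Phi(x)\ge c\,w(|x|)\,|x|^{1-n}\quad\text{if }h\ge|x|/1000 .
\end{equation}

\emph{Claim:} $c\,\Phi(x)I\le\mathcal N(x)\le C\,\Phi(x)I$.

We first prove the upper bound. A point $y$ contributes to the first term of $\mathcal N$ only if $|y-x'|\le2h$, $|x|\le2r$ and $|y|\approx r$. These conditions force $r\approx|y|\approx|x|$. So the first term is at most
\[
Cw(|x|)\,h^{2-n}\,\nu\big(T(x',2h)\cap\{|y|\approx|x|\}\big).
\]
The measure here is at most $C\nu(\Delta)$. If $h\le|x|/1000$, this follows from doubling, since $T(x',2h)\subset T(y_0,3h)$. Otherwise it follows from $\nu(\Delta)\ge c/|x|$. The second term of $\mathcal N$ vanishes unless $h\ge|x|/2$, and it is at most
\[
C|x|^{2-n}\int_{|x|/2}^{r_1}w\,r^{-2}dr\le Cw(|x|)|x|^{1-n}.
\]
So it is controlled by \eqref{nt}.

For the lower bound, let $y\in\Delta\cap W_i$. The interval $(HR^{-i},HR^{-i+1}]$ lies in $[50|x|,\,2HR^2|x|]$, and hence in $[\rho,r_1]$ if $C_1\ge2HR^2$. For $r$ in this interval, $\pi_r\ge r\nu/2$ on $W_i$, and \eqref{klow} applies. Thus, for every unit vector $\xi$,
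\[
\xi^T\mathcal N(x)\xi\ge c\,w(|x|)\,h^{-n}\int_\Delta g(y)^2\,d\nu(y),\qquad g(y)=\xi\cdot(x-Y).
\]
If $|\xi_n|\ge1/4$, then $|g(y_0)|\ge h/5$. If $|\xi_n|<1/4$, then $|g|\ge h/400$ at one of the two points $y_0\pm\frac h{320}\xi'/|\xi'|$. Since $g$ is $2$-Lipschitz, in both cases $|g|\ge h/800$ on a ball of radius $h/1600$ contained in $\Delta$. By doubling, this ball has measure at least $c\nu(\Delta)$. The claim is proved.

It remains to consider $E_1$. For each $t$, the distribution of $X+t(Z-X)$ has density at most $2^n/|\mathcal B_r|$ when $X$ and $Z$ are uniform in $\mathcal B_r$. So the integrand of $E_1$ with respect to $dx$ is at most $Cr^{2-n}1_{\mathcal B_r}Q$ in absolute value. We have $h\ge|x|/2$ in $\mathcal B_r$. By \eqref{nt}, the term $\theta E_1$ therefore contributes at most $C\eps\int\Phi Q\,dx$ in absolute value.

By \eqref{Q} and the claim, the total contribution of the middle region is at least
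\[
(c-C\lambda^2-C\eps)\int_{\rho\le|x|\le r_1/C_1}\Phi Q\,dx .
\]
We fix $\eps$ and $\lambda$ so small that this is nonnegative.

4. \emph{The other two regions.} Along a segment in \eqref{tay} that starts on $\Gamma$, we have $h\approx\tau:=t|Z-X|$. By \eqref{EK}, the part of such a segment lying in $B_s$, $s\le2r_1$, contributes at most
\[
C_Vs^{1-\alpha}\int_0^{Cs}\tau^{\alpha-1}d\tau\le C_Vs
\]
in absolute value. A segment in $\mathcal B_r$ contributes at most $C_Vr$, and it meets $B_s$ only if $r\le2s$. In particular, all the integrals above converge absolutely.

Thus the region $|x|<\rho$ contributes at most $C_V\rho\int_\rho^{r_1}wr^{-2}dr\le C_Vw(\rho)$. The region $|x|>r_1/C_1$ involves only $r\ge r_1/(2C_1)$, and it contributes at most $C_Vw(r_1)$. The constants do not depend on $\rho$ or $r_2$. Since $a\le C_V$, \eqref{id} yields
\begin{equation}\label{fin}
C_Vw(\rho)\ge2n\int_{r_2}^{2r_2}wa\,\frac{dr}r-C_Vw(r_1).
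\end{equation}

5. \emph{Conclusion.} The function $V$ is superharmonic, and $(x_n^2-|x'|^2)^n$ is subharmonic in the cone $\{x_n>|x'|\}\subset D$. Comparing them gives $a(r)\ge c_Vr^{2n-1}$ for $r\le r_1/2$. Also $w\ge c_Vr_2^\eps$ on $[r_2,2r_2]$, and $w(r_1)=(r_2/r_1)^{2n}$. So the right-hand side of \eqref{fin} is at least
\[
c_Vr_2^{2n-1+\eps}-C_Vr_2^{2n}.
\]
Fix $r_2$ so small that this is positive. Then $w(\rho)$ is bounded away from zero as $\rho\to0$. By \eqref{sum}, $\log w(\rho)=(\log R)\,I_\nu(\rho)+O(1)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A Lipschitz domain satisfies hypothesis (ii) of Theorem \ref{gen}, so (c) implies (a). Clearly (a) implies (b).

Suppose that (c) fails, so that $\liminf_{r\to0}I_\nu(r)=-\infty$ for some test measure $\nu$. After a dilation, $r_0=1$. Take $\eps$ and $\lambda$ from Lemma \ref{mono}. Multiplying $x_n$ by a small constant, we may assume that $\Lip\varphi\le\eps$. This leaves $\nu$ unchanged and multiplies $I_\nu$ by that constant.

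Let $u\in C^2(\Omega)\cap C(\bar\Omega)$ solve
\[
\M^+_\lambda(D^2u)=-1\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega .
\]
Then $u>0$ in $\Omega$. Choose $r_1\le1$ such that $\Omega\cap B_{5r_1}=D_{5r_1}$. Let $V$ solve $\M^+_\lambda(D^2V)=0$ in $D_{4r_1}$, with $V=u$ on $\partial D_{4r_1}$. Then $0<V\le u$. If $u$ were $O(|x|)$, Lemma \ref{mono} would show that $I_\nu$ is bounded from below. Hence $\limsup_{x\to0}u(x)/|x|=\infty$, and (b) fails.

Finally, \eqref{lin} gives an operator $L$ with $-2<Lu\le-1$ in $\Omega$. Dividing its coefficients by $-Lu$, we obtain uniformly elliptic coefficients $a^{ij}\in C(\Omega)$ with $-a^{ij}\partial_{ij}u=1$. These properties persist when the linear changes of variables are undone.
\end{proof}

\end{document}
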